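\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\ddiv}{\operatorname{div}}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
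\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A Hurwitz bound for K-stable Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an $n$-dimensional K-stable $\Q$-Fano variety of anticanonical volume $V$ has at most $C(n)V^{1-n}$ automorphisms, and that the exponent is optimal for every $n\ge 2$. This is a Fano counterpart of the theorems of Hurwitz and of Hacon--McKernan--Xu on varieties of general type. In the K-semistable case, the same bound holds for the number of connected components of the automorphism group.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Automorphisms and moduli}
A curve of genus $g\ge2$ has at most $84(g-1)$ automorphisms. Hacon, McKernan and Xu \cite{HMX13} extended this theorem of Hurwitz to all dimensions: a smooth projective $n$-fold $X$ of general type has at most $C(n)\vol(K_X)$ birational automorphisms.

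On the Fano side, the varieties that behave like those of general type are the K-stable ones. Blum and Xu proved that their moduli stack is separated and deduced that their automorphism groups are finite \cite[Theorem 1.1, Corollary 1.3]{BX19}. The projective K-moduli space has since been constructed (see \cite{LXZ22,Xu25}), and these groups are its orbifold groups along the K-stable locus.

K-semistable $\Q$-Fano varieties of fixed dimension $n$ and volume $V$ are bounded \cite{Jia20}, so the order of the group is at most some function of $n$ and $V$. That argument does not say what the function is. Nor can the method of \cite{HMX13} be used. It rests on a lower bound for the volume of the quotient orbifold, and K-stable Fano varieties of a given dimension $n\geq 2$ have arbitrarily small volume. The Jordan property \cite{PS16,Bir21} and Moraga's work on large cyclic actions \cite{Mor21} describe the structure of large groups, but do not bound their order.

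\subsection{The Hurwitz bound}
We determine the order of growth in $V$.

\begin{thm}\label{t-main}
For each $n$ there is a constant $C(n)$ such that every $n$-dimensional K-stable $\Q$-Fano variety $X$ of volume $V=(-K_X)^n$ satisfies
\[
|\Aut(X)|\le \frac{C(n)}{V^{\,n-1}}.
\]
For each $n\ge2$, there are $n$-dimensional K-stable $\Q$-Fano varieties of arbitrarily small volume with $|\Aut(X)|\ge 2\,(2n^n/V)^{n-1}$.
\end{thm}

Thus a large group forces a small volume, which is opposite to what happens in general type. The upper bound follows from a more general statement, which allows orbifold boundaries and infinite groups. We write $\alpha(X,\Delta)$ for the $\alpha$-invariant and $\e(L,x)$ for the Seshadri constant.

\begin{thm}\label{t-general}
For each $n$ and each $0<a\le1$ there is a constant $C(n,a)$ with the following property. Let $(X,\Delta)$ be an $n$-dimensional log Fano pair with standard coefficients and $\alpha(X,\Delta)\ge a$. Set $L=-K_X-\Delta$ and $V=L^n$. Then, for every smooth point $x\in X\setminus\Supp(\Delta)$,
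\[
|\pi_0\Aut(X,\Delta)|\le C(n,a)\,\frac{V}{\max\{V,\e(L,x)\}^{\,n}}.
\]
If $(X,\Delta)$ is K-semistable, this applies with $a=\frac1{n+1}$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item A stability hypothesis is needed (Remark \ref{r-unstable}). So is a condition on the coefficients: if $\Delta\subset\PP^1$ consists of the $k$-th roots of unity with coefficient $1/k$, where $k\ge3$, then the pair is K-stable of volume $1$ and has $2k$ automorphisms.
\item The constant is the product of a number that can be computed from the proof and the Jordan constant of Theorem \ref{t-jordan}. We do not estimate the latter, and we do not find the analogue of Hurwitz's $84$.
\end{enumerate}
\end{rem}

\subsection{K-stable reduction}
Theorem \ref{t-main} refines the finiteness statement of \cite{BX19}; it does not strengthen the separatedness theorem. Together, the two bound the ramification needed to reach a K-stable limit.

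\begin{cor}\label{c-reduction}
Let $B'\to B$ be a cyclic cover of smooth pointed curves, totally ramified over $0$ and \'etale elsewhere. Let $X^\circ\to B\setminus0$ be a $\Q$-Gorenstein family of $n$-dimensional $\Q$-Fano varieties of volume $V$. If its pullback extends to a $\Q$-Gorenstein family over $B'$ with K-stable central fiber, then the same holds over an intermediate cover of degree at most $C(n)V^{1-n}$ over $B$.
\end{cor}

\subsection{Summary of the paper}
Section \ref{s-prelim} records the results we quote and describes the volume form $\omega$ on the anticanonical cone $Y=\Spec R$. The Jordan property reduces Theorem \ref{t-general} to a statement about a finite abelian group $\Lambda$ of automorphisms. We study $\Lambda$ through its characters on sections and their products, as Xiao did for varieties of general type \cite{Xia96}.

\medskip
\noindent\textbf{Step 1:} In Section \ref{s-sections} we find $m=O(1/V)$ such that, from degree $m$ on, the Hilbert function of $R$ has its asymptotic size up to a constant factor. Moreover, $R_m$ defines a birational map and has mild base singularities. This is the only step that uses stability.

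\medskip
\noindent\textbf{Step 2:} In Section \ref{s-tori} we show that an automorphism acting almost trivially on the sections of degree at most $(n+1)m$ lies in the identity component. Its logarithm generates a torus which preserves all relations of low degree, and therefore acts birationally on $Y$. The torus rescales $\omega$, and this forces the action to be regular. We never need to know that any of these linear systems is base point free.

\medskip
\noindent\textbf{Step 3:} In Section \ref{s-count} we show by Fourier analysis that a proportion at least $c/(m^nV)$ of the elements of $\Lambda$ act almost trivially, after composing with a rotation of the cone. This proves Theorem \ref{t-general}.

\medskip
The examples are constructed in Section \ref{s-examples}.

\section{Preliminaries on automorphisms and the anticanonical cone}\label{s-prelim}

\subsection{Conventions}
All varieties are defined over $\C$. A \emph{log Fano pair} $(X,\Delta)$ is a projective klt pair for which $L:=-K_X-\Delta$ is ample; when $\Delta=0$ we call $X$ a \emph{$\Q$-Fano variety}. The coefficients of $\Delta$ are \emph{standard} if they have the form $1-1/e$ with $e\in\Z_{>0}$.

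Until Section \ref{s-examples}, $(X,\Delta)$ is an $n$-dimensional log Fano pair with standard coefficients and $V=L^n$. The group $\Aut(X,\Delta)$ is linear algebraic, and $\Aut^0(X,\Delta)$ is its identity component.

For a nonzero rational section $s$ of $-jK_X$, let $D_s\sim_\Q jL$ be its divisor minus $j\Delta$. Set
\[
R_j=\{s\mid D_s\ge0\}\cup\{0\}=H^0(X,\lfloor jL\rfloor),\qquad R=\bigoplus_{j\ge0}R_j,\qquad Y=\Spec R.
\]
Then $Y$ is a normal affine variety of dimension $n+1$ with commuting actions of $\Aut(X,\Delta)$ and $\Gm$. For a valuation $v$ on $X$ we write $v(s)=v(D_s)$.

\subsection{The $\alpha$-invariant}
For a divisor $E$ over $X$, let $A(E)$ be its log discrepancy with respect to $(X,\Delta)$, and let $T(E)$ be the supremum of $\ord_E(s)/j$ over all $j>0$ and $0\ne s\in R_j$. Then
\[
\alpha(X,\Delta)=\inf_E\frac{A(E)}{T(E)}.
\]

\begin{thm}[\cite{FO18,BJ20}; see also \cite{Xu25}]\label{t-alpha}
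An $n$-dimensional K-semistable log Fano pair satisfies $\alpha(X,\Delta)\ge\frac1{n+1}$.
\end{thm}

\subsection{Finite groups of automorphisms}

\begin{thm}[{\cite[Theorem 1.8]{PS16}, \cite{Bir21}}]\label{t-jordan}
There is a constant $J(n)$ such that every finite group of birational automorphisms of a rationally connected $n$-fold has an abelian subgroup of index at most $J(n)$.
\end{thm}

The variety $X$ is rationally connected \cite{Zha06}. Furthermore, a linear algebraic group has a finite subgroup meeting each of its components \cite[Lemme 5.11]{BS64}. Hence there is a finite abelian subgroup $\Lambda\subset\Aut(X,\Delta)$ such that
\begin{equation}\label{e-abelian}
|\pi_0\Aut(X,\Delta)|\le J(n)\cdot[\Lambda:\Lambda\cap\Aut^0(X,\Delta)].
\end{equation}

\subsection{The volume form}
Let $\eta$ be a nonzero rational $n$-form on $X$ and $\tau$ the dual rational section of $-K_X$. Then $\C(Y)=\C(X)(\tau)$, and the rational $(n+1)$-form
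\[
\omega=d\tau\wedge\eta
\]
on $Y$ does not depend on $\eta$. It is invariant under $\Aut(X,\Delta)$ and homogeneous of degree one.

\begin{lem}\label{l-omega}
Let $P$ be a $\Gm$-invariant prime divisor on a normal $\Gm$-variety equivariantly birational to $Y$, and let $v$ be the restriction of $\ord_P$ to $\C(X)$. There is $t\in\Q$ such that
\[
\ord_P(s)=v(s)-tj\quad\text{for all } 0\ne s\in R_j,\qquad\text{and}\qquad 1+\ord_P(\omega)=A(v)-t.
\]
Moreover, $\omega$ has neither zeros nor poles along the prime divisors of $Y$.
\end{lem}

Here $v$ is either trivial or of the form $b\ord_E$, by Abhyankar's inequality. Accordingly $A(v)$ means $0$ or $bA(E)$.

\begin{proof}
On nonzero homogeneous elements of $\C(Y)$, the function $\ord_P-v$ is additive and vanishes in degree zero. This gives $t$ and the first formula.

Choose a transcendence basis $z_1,\dots,z_n$ of $\C(X)$. If $v=b\ord_E$, choose it so that $z_1$ is a uniformizer along $E$ and $z_2,\dots,z_n$ are units with algebraically independent residues. Taking $\eta=\dlog z_1\wedge\dots\wedge\dlog z_n$, we have $v(\tau)=A(v)$ and
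\[
\omega=\tau\cdot\dlog\tau\wedge\dlog z_1\wedge\dots\wedge\dlog z_n.
\]
Since $P$ is invariant, $\ord_P(\sum f_j\tau^j)=\min_j\ord_P(f_j\tau^j)$ for $f_j\in\C(X)$. So the initial forms of $\tau,z_1,\dots,z_n$ along $P$ are algebraically independent. After a monomial change of variables, one of them has nonzero order and the others are units with algebraically independent residues. The logarithmic form above therefore has a simple pole along $P$, and $1+\ord_P(\omega)=\ord_P(\tau)=A(v)-t$.

The divisor of $\omega$ on $Y$ is $\Gm$-invariant, so for the last claim we may assume that $P$ is the cone over a prime divisor $D\subset X$. Let $1-1/e$ be the coefficient of $D$ in $\Delta$. Some section of positive degree does not vanish along $D$, so $t=0$. The values of $\ord_D$ on homogeneous elements of $\C(Y)$ form the group $\frac1e\Z$, so $v=e\ord_D$. Hence $A(v)=1$ and $\ord_P(\omega)=0$.
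\end{proof}

\section{Sections of low degree}\label{s-sections}

Fix a smooth point $x\in X\setminus\Supp(\Delta)$ and local coordinates $z_1,\dots,z_n$ at $x$. Choose the divisor $K_X$ so that its support misses $x$. This identifies $R_j$ with the space of rational functions $f$ satisfying $\ddiv(f)+jL\ge0$, all of which are regular at $x$.

Order $\N^n$ first by total degree $|\cdot|$ and then lexicographically. For $0\ne s\in R_j$, let $\nu(s)$ be the smallest exponent in the Taylor series of $s$. Set
\[
\Gamma_j=\nu(R_j\setminus0),\qquad \Sigma=\text{the closed convex hull of }\bigcup_{j>0}\tfrac1j\Gamma_j\subset\R^n.
\]
Then $|\Gamma_j|=\dim R_j$, and the Okounkov body $\Sigma$ has volume $V/n!$ \cite{KK12,LM09}. Let $\rho$ be the radius of a largest ball in $\Sigma$, and let $p$ be its center.

\begin{lem}\label{l-radius}
If $\alpha(X,\Delta)\ge a$, then $c\cdot\max\{V,\e(L,x)\}\le\rho\le n/a$, where $c>0$ depends only on $n$ and $a$.
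\end{lem}

\begin{proof}
The valuation $\ord_x$ has log discrepancy $n$, so $|\nu(s)|=\ord_x(s)\le jn/a$ for $0\ne s\in R_j$. Thus $\Sigma\subset[0,n/a]^n$, and $\rho\le n/a$.

Surface area of convex bodies is monotone under inclusion. Integrating over the inner parallel bodies of $\Sigma$ gives $V/n!\le\rho\cdot2n(n/a)^{n-1}$.

For rational $0<\e'<\e(L,x)$ and sufficiently divisible $j$, the space $R_j$ separates $j\e'$-jets at $x$ \cite[Theorem 5.1.17]{Laz04}. Hence $\Sigma$ contains the simplex $\{y\ge0,\ \sum y_i\le\e(L,x)\}$, and $\rho\ge\e(L,x)/(2n)$.
\end{proof}

\subsection{Lifting lattice points}
The body $\Sigma$ is defined asymptotically, but it produces sections in each individual degree. The next lemma is an algebraic form of the degeneration argument behind the Ohsawa--Takegoshi theorem in \cite{BL16}; compare also the jet separation results of \cite{KL17}. We write $\one=(1,\dots,1)$.

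\begin{lem}\label{l-lift}
Let $j\ge0$ and $\beta\in\Z^n$. If $\beta+\one$ lies in the interior of $(j+1)\Sigma$, then $\beta\in\Gamma_j$.
\end{lem}

\begin{proof}
The hypothesis implies $\beta\in\N^n$. We can choose $\ell>0$ with $\ell L$ Cartier, sections $s_1,\dots,s_q\in R_\ell$ with exponents $\gamma_i=\nu(s_i)$, and a rational number $0<\lambda<(j+1)/\ell$, such that
\begin{equation}\label{e-interior}
\beta+\one\ \text{ lies in the interior of the convex hull of }\ \lambda\gamma_1,\dots,\lambda\gamma_q.
\end{equation}
Put $w_i=Q^{n+1}+Q^{n-i}$ for a large integer $Q$. Then $\gamma<\beta$ implies $w\cdot\gamma<w\cdot\beta$, and $\gamma>\gamma_i$ implies $w\cdot\gamma>w\cdot\gamma_i$, for all $\gamma\in\N^n$.

Let $\cX=X\times\mathbb A^1$, with coordinate $t$ on $\mathbb A^1$ and central fiber $\cX_0$. We use the same letters for divisors on $X$ and their pullbacks to $\cX$. Let $E$ be the exceptional divisor of the weighted blowup of $(x,0)$ with weights $(w,1)$. Its function field is $\C(y_1,\dots,y_n)$, where $y_i=z_it^{-w_i}$. The function $s_it^{-w\cdot\gamma_i}$ has order zero along $E$, and restricts to a nonzero multiple of $y^{\gamma_i}$.

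Take a projective log resolution $\pi:\cY\to\cX$ on which $E$ appears and which resolves the rational map defined by the functions $s_it^{-w\cdot\gamma_i}$. Write $\pi^*(\ell L)=M+F$, where
\[
F=\min_i\big(\ddiv(s_it^{-w\cdot\gamma_i})+\pi^*(\ell L)\big).
\]
Then $M$ is base point free, $F$ is effective over $\mathbb A^1\setminus0$, and $E\not\subset\Supp(F)$. Define $B$ by
\[
K_{\cY}+E+B=\pi^*\big(K_X+\Delta+(1+|w|)\cX_0\big).
\]
Since $E$ has log discrepancy $1+|w|$ over $\cX$, it is not a component of $B$. We may assume that the union of all these divisors has simple normal crossings. Set
\[
N=\lceil j\pi^*L-B-\lambda F\rceil.
\]
Up to $\Q$-linear equivalence, $N-E-K_{\cY}$ is the sum of $(j+1-\lambda\ell)\pi^*L+\lambda M$, which is nef and big over $\mathbb A^1$, and a normal crossing divisor with coefficients in $[0,1)$. By relative Kawamata--Viehweg vanishing, the map
\begin{equation}\label{e-onto}
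H^0(\cY,N)\longrightarrow H^0(E,N|_E)
\end{equation}
is surjective.

\medskip
\noindent\emph{Claim:} $y^\beta\in H^0(E,N|_E)$.

Near $E$ we have $\pi^*L=0$ and $E+B=-\ddiv(dy\wedge dt/t)$, where $dy=dy_1\wedge\dots\wedge dy_n$. Taking the residue gives $B|_E=-\ddiv(dy)$. Because the $s_it^{-w\cdot\gamma_i}$ generate $\mathcal O_{\cY}(M)$, we also have $F|_E=\min_i\ddiv(y^{\gamma_i})$.

Let $P\subset E$ be a prime divisor and $u=(\ord_Py_i)_i\in\Z^n$. The coefficient of $P$ in $\ddiv(y^\beta)-B|_E-\lambda F|_E$, plus one, equals
\[
\Big((\beta+\one)\cdot u-\lambda\min_i\gamma_i\cdot u\Big)+\Big(1+\ord_P\frac{dy}{y_1\cdots y_n}\Big).
\]
The second term is nonnegative, and it is positive when $u=0$. The first is positive when $u\ne0$, by \eqref{e-interior}. So the integral divisor $\ddiv(y^\beta)+N|_E$ has all coefficients greater than $-1$, and is effective. This proves the claim.

\medskip
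Lift $y^\beta$ to $\sigma\in H^0(\cY,N)$ using \eqref{e-onto}. Over $\mathbb A^1\setminus0$ we have $\pi_*N\le\lceil jL-\Delta\rceil=\lfloor jL\rfloor$, the equality holding because the coefficients are standard. Hence $\sigma$ is a finite sum $\sum_i\sigma_it^{-i}$ with $\sigma_i\in R_j$. Since $\ord_E$ is monomial and $\sigma|_E=y^\beta$, the part of $\sigma_{w\cdot\beta}$ of lowest $w$-weight is $z^\beta$. By the choice of $w$, we get $\nu(\sigma_{w\cdot\beta})=\beta$.
\end{proof}

\subsection{Consequences for the anticanonical ring}
From now on, assume $\alpha(X,\Delta)\ge a$ with $0<a\le1$. Fix $\theta\in(0,1)$, depending only on $n$ and $a$, such that
\begin{equation}\label{e-theta}
(1-\theta)^n>\max\{\tfrac12,\,1-a^n\},
\end{equation}
and set $m=\lceil\sqrt n/(\theta\rho)\rceil$. By Lemma \ref{l-radius},
\begin{equation}\label{e-m}
m\le\frac{C_1(n,a)}{\max\{V,\e(L,x)\}}.
\end{equation}

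\begin{prop}\label{p-sections}
The following hold.
\begin{enumerate}
\item $\dim R_j\le(j+m)^nV/n!$ for $j\ge0$, and $\dim R_j\ge j^nV/(2\cdot n!)$ for $j\ge m$.
\item The rational map defined by $R_m$ is birational onto its image.
\item For every divisor $E$ over $X$, there is $0\ne s\in R_m$ with $\ord_E(s)<mA(E)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Since $m\rho\ge\sqrt n$, the unit cube lies in $m(\Sigma-p)$. The disjoint cubes $\beta+[0,1)^n$ with $\beta\in\Gamma_j$ therefore lie in a translate of $(j+m)\Sigma$. This is the upper bound.

For $j\ge m$, put $P_j=(j+1)\big(\theta p+(1-\theta)\Sigma\big)-\one$. If $y\in P_j$, the ball about $y+\one$ of radius $(j+1)\theta\rho>\sqrt n$ lies in $(j+1)\Sigma$. By Lemma \ref{l-lift},
\begin{equation}\label{e-cube}
\lfloor y\rfloor+\{0,1\}^n\subset\Gamma_j\qquad\text{for all }y\in P_j.
\end{equation}
In particular $|\Gamma_j|\ge\vol(P_j)\ge(1-\theta)^nj^nV/n!$, which gives the lower bound.

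(2) Let $R_m^k\subset R_{km}$ be the span of the $k$-fold products of elements of $R_m$. If $y\in P_m$ and $ky\in\Z^n$, then $ky=\sum_{i=0}^{k-1}\lfloor y+\frac ik\one\rfloor$ is a sum of $k$ elements of $\Gamma_m$, by \eqref{e-cube}. So $\dim R_m^k\ge|kP_m\cap\Z^n|$, and
\begin{equation}\label{e-subring}
\lim_{k\to\infty}\frac{n!\dim R_m^k}{(km)^n}\ge(1-\theta)^nV.
\end{equation}
Thus the image of the map has dimension $n$ and degree greater than $m^nV/2$. This degree times the degree of the map is the volume of the moving part of $R_m$, which is at most $m^nV$. So the map has degree one.

(3) Suppose the statement fails for $E$, and let $\mu:\widetilde X\to X$ be a resolution on which $E$ appears. Then $A(E)\le T(E)$, and \eqref{e-subring} gives
\[
\vol(\mu^*L-A(E)E)\ge(1-\theta)^nV.
\]
Let $\Sigma_E$ be the Okounkov body of $\mu^*L$ for a flag beginning with $E$. It has volume $V/n!$, and its first coordinate $y_1$ ranges over $[0,T(E)]$. Shrink $\Sigma_E$ by the factor $A(E)/T(E)\ge a$ toward one of its points with $y_1=0$. The result lies in $\Sigma_E\cap\{y_1\le A(E)\}$. Hence
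\[
\vol(\mu^*L-A(E)E)\le n!\vol\big(\Sigma_E\cap\{y_1\ge A(E)\}\big)\le(1-a^n)V,
\]
contradicting \eqref{e-theta}.
\end{proof}

\section{Automorphisms close to the identity}\label{s-tori}

Set $b=(n+1)m$ and $W=R_{\le b}=\bigoplus_{j\le b}R_j$. Let $R'\subset R$ be the subalgebra generated by $W$. Since $R_m$ defines a birational map and $R_{m+1}\ne0$, the rings $R'$ and $R$ have the same fraction field.

With $K=2(n+2)^{n+1}$, Proposition \ref{p-sections}(1) gives
\begin{equation}\label{e-growth}
\dim R_{\le jb}\ \le\ Kj^{n+1}\,\frac{m^{n+1}V}{2\cdot n!}\ \le\ Kj^{n+1}\dim W\qquad\text{for all }j\ge1.
\end{equation}
The second inequality uses only the degrees $m,\dots,2m$ of $W$.

\subsection{Relations of bounded degree}
Let $I_j$ be the kernel of the multiplication map $\Sym^jW\to R$. The prime ideal $I=\bigoplus_jI_j$ defines a nondegenerate variety $\overline Y\subset\PP^{d-1}$, where $d=\dim W$. As $1\in W$, this variety is a projective closure of $\Spec R'$, so it has dimension $n+1$.

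Fix an integer $k\ge4$, depending only on $n$, such that
\[
\binom{k+n+1}{n+2}>(n+3)Kk^{n+1}.
\]

\begin{lem}\label{l-component}
$\overline Y$ is an irreducible component of the zero locus of $I_k$.
\end{lem}

\begin{proof}
Otherwise the zero locus contains an irreducible variety $Z\supset\overline Y$ of dimension $n+2$. It is nondegenerate and satisfies the same equations of degree $k$ as $\overline Y$. By \eqref{e-growth}, its Hilbert function satisfies $h_Z(k)\le Kk^{n+1}d$.

We bound $h_Z$ from below by Castelnuovo's method. A general linear section of $Z$ of codimension $n+2$ is a finite set spanning $\PP^{d-n-3}$. Its Hilbert function is therefore at least $d-n-2$ in each positive degree. Applying the inequality $h_Z(j)-h_Z(j-1)\ge h_{Z\cap H}(j)$ to $n+2$ successive general hyperplanes $H$, and using $d\ge n+3$, we find
\[
h_Z(k)\ge(d-n-2)\binom{k+n+1}{n+2}\ge\frac d{n+3}\binom{k+n+1}{n+2}.
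\]
This contradicts the choice of $k$.
\end{proof}

\subsection{Regularizing a torus action}
The birational morphism $Y\to\Spec R'$ need not be finite. It may contract some divisors and miss others. The volume form controls both phenomena.

\begin{prop}\label{p-regular}
Let $\mathbb T$ be a torus acting on $R'$ by graded automorphisms. If $\omega$ is an eigenvector of $\mathbb T$, then the action extends to $R$. The induced action on $X=\Proj R$ preserves $\Delta$.
\end{prop}

\begin{proof}
Let $Z\to\Spec R'$ be a $(\mathbb T\times\Gm)$-equivariant resolution.

We first show that $\omega$ is regular on $Z$. A polar divisor $P$ would be $\Gm$-invariant, and in the notation of Lemma \ref{l-omega} it would satisfy $t\ge A(v)$. Since $\ord_P\ge0$ on $R'$, we would have
\[
v(s)\ge tm\ge mA(v)\qquad\text{for all }0\ne s\in R_m.
\]
If $v$ is nontrivial, this contradicts Proposition \ref{p-sections}(3). If $v$ is trivial, it forces $t=0$, and then $\ord_P$ would be trivial.

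Let $U\subset Z$ be the invariant open set where $\omega$ does not vanish. If $D$ is a prime divisor on $Y$, then $\ord_D\geq0$ on $R'$, so $D$ has a center on $Z$. By Lemma \ref{l-omega}, $\ord_D(\omega)=0$. A regular top form on a smooth variety vanishes along every exceptional divisor, and along every divisor centered in its zero locus. Hence $D$ is a divisor on $U$.

Let $E_1,\dots,E_q$ be the finitely many prime divisors on $U$ which are not divisors on $Y$. They are $\Gm$-invariant, and by normality
\begin{equation}\label{e-ring}
R=\mathcal O\Big(U\setminus\bigcup_iE_i\Big).
\end{equation}

We claim that each $E_i$ is $\mathbb T$-invariant. For some $\ell>0$, the line bundle $\mathcal O_U(\ell E_i)$ has a $(\mathbb T\times\Gm)$-linearization \cite[Proposition 2.4]{KKLV89}. Let $\sigma$ be its canonical section. By \eqref{e-ring}, the units on $U$ are constant, so $\sigma$ is a $\Gm$-eigenvector. Division by $\sigma$ embeds its $\Gm$-eigenspace in $R_0=\C$, again by \eqref{e-ring}. That eigenspace is thus the line $\C\sigma$. Since $\mathbb T$ commutes with $\Gm$, it preserves this line, and hence $E_i$.

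Now \eqref{e-ring} shows that $\mathbb T$ acts algebraically on $R$. Finally, the proof of Lemma \ref{l-omega} shows that a prime divisor $D\subset X$ has coefficient $1-1/e$ in $\Delta$ exactly when $Y\dashrightarrow X$ has ramification index $e$ over $D$. So every graded automorphism of $R$ preserves $\Delta$.
\end{proof}

\subsection{Taking logarithms}
Let $\Lambda\subset\Aut(X,\Delta)$ be a finite abelian subgroup. The compact abelian group $G=\Lambda\times S^1$ acts on $R$, with $u\in S^1$ acting on $R_j$ by $u^j$. Let $\cA$ be the set of characters of $G$ occurring in $W$, and set
\[
\Omega=\{g\in G\ :\ |\chi(g)-1|\le1/k\ \text{ for all }\chi\in\cA\}.
\]

\begin{prop}\label{p-log}
If $(\lambda,u)\in\Omega$, then $\lambda\in\Aut^0(X,\Delta)$.
\end{prop}

\begin{proof}
Let $g=(\lambda,u)$. For $\chi\in\cA$, write $\chi(g)=e^{i\varphi_\chi}$ with $|\varphi_\chi|\le\pi/(2k)$. For $\zeta\in\C$, let $g^\zeta\in\mathrm{GL}(W)$ act on the $\chi$-eigenspace by $e^{i\zeta\varphi_\chi}$. The Zariski closure of this one-parameter group is a torus $\mathbb T$. It contains $g|_W$, fixes $1\in W$, and acts by scalars on each $G$-eigenspace.

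Suppose $\chi_1\cdots\chi_k=\chi'_1\cdots\chi'_k$, with all factors in $\cA$. The number $\sum\varphi_{\chi_i}-\sum\varphi_{\chi'_i}$ lies in $2\pi\Z$ and has absolute value at most $\pi$, so it is zero. Hence $g^\zeta$ acts by a scalar on each $G$-eigenspace of $\Sym^kW$. Since $I_k$ is $G$-stable, it is $\mathbb T$-stable.

As $\mathbb T$ is connected, Lemma \ref{l-component} shows that it preserves $\overline Y$. It therefore acts on $R'$ by graded automorphisms.

Choose algebraically independent $G$-eigenvectors $s_0,\dots,s_n\in R_m$, and write
\[
ds_0\wedge\dots\wedge ds_n=f\,\omega.
\]
By the last claim of Lemma \ref{l-omega}, $f$ is a nonzero element of $R$. It is a $G$-eigenvector of degree $(n+1)m-1$, so it lies in $W$. Thus $s_0,\dots,s_n,f$ are eigenvectors of $\mathbb T$, and so is $\omega$.

By Proposition \ref{p-regular}, we obtain a homomorphism $\mathbb T\to\Aut^0(X,\Delta)$. It sends $g|_W$ to $\lambda$, because an automorphism of $R$ is determined by its restriction to $R'$.
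\end{proof}

\section{Counting components}\label{s-count}

\subsection{The measure of a Bohr set}
We now write characters additively. For a set $\cB$ of characters, $j\cB$ denotes the set of sums of $j$ elements of $\cB$. Note that $0\in\cA$, so the sets $j\cA$ increase with $j$.

\begin{lem}\label{l-sumset}
For $j\ge1$ we have $|j\cA|\le\dim R_{\le jb}$ and $|j\cA|\le K(j+1)^{n+1}|\cA|$.
\end{lem}

\begin{proof}
Since $R$ is a domain, each character in $j\cA$ occurs in $R_{\le jb}$. This is the first inequality.

Some $\chi\in\cA$ has multiplicity at least $\dim W/|\cA|$ in $W$. Multiplying its eigenspace by products of $j$ eigenvectors, we see that every character in $\chi+j\cA$ has at least this multiplicity in $R_{\le(j+1)b}$. Now apply \eqref{e-growth}.
\end{proof}

The next argument is a standard one from the theory of sets of small doubling; see \cite{GR07,San09}. Let $\mu$ be the Haar probability measure on $G$.

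\begin{lem}\label{l-bohr}
There is an integer $q$, depending only on $n$, such that $\mu(\Omega)\ge1/(2|q\cA|)$.
\end{lem}

\begin{proof}
Choose $j_0$ with $(1+\frac1{4k})^{j_0}>K(j_0+2)^{n+1}$. By Lemma \ref{l-sumset}, there is $1\le j\le j_0$ such that $|(j+1)\cA|\le(1+\frac1{4k})|j\cA|$. Set $\cB=j\cA$ and $f=\sum_{\psi\in\cB}\psi$, viewed as a function on $G$.

For $\chi\in\cA$, both $\cB$ and $\chi+\cB$ lie in $(j+1)\cA$. Their symmetric difference therefore has at most $|\cB|/(2k)$ elements, and
\[
|\chi(g)-1|\cdot|f(g)|\le\frac{|\cB|}{2k}\qquad\text{for all }g\in G.
\]
It follows that $|f|\le|\cB|/2$ outside $\Omega$.

Choose an integer $r\geq1$ with $4^{r-1}\ge2K(rj_0+1)^{n+1}$. Then $4^{r-1}\ge2|r\cB|/|\cB|$, by Lemma \ref{l-sumset}. The Fourier coefficients of $f^r$ are supported on $r\cB$ and sum to $|\cB|^r$. Parseval's identity and Cauchy--Schwarz give
\[
\int_G|f|^{2r}d\mu\ge\frac{|\cB|^{2r}}{|r\cB|}.
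\]
On the other hand, $\int_G|f|^2d\mu=|\cB|$, so
\[
\int_{G\setminus\Omega}|f|^{2r}d\mu\le4^{1-r}|\cB|^{2r-1}\le\frac{|\cB|^{2r}}{2|r\cB|}.
\]
Since $|f|\le|\cB|$ everywhere, we conclude that $\mu(\Omega)\ge1/(2|r\cB|)$. Take $q=rj_0$.
\end{proof}

\subsection{Proofs of the bounds}

\begin{proof}[Proof of Theorem \ref{t-general}]
Let $\Lambda$ be as in \eqref{e-abelian}, and set $\Lambda_0=\Lambda\cap\Aut^0(X,\Delta)$. Lemmas \ref{l-sumset} and \ref{l-bohr}, together with \eqref{e-growth}, give
\begin{equation}\label{e-lower}
\mu(\Omega)\ge\frac{1}{Kq^{n+1}m^{n+1}V}.
\end{equation}

To bound $\mu(\Omega)$ from above, suppose that $(\lambda,u)$ and $(\lambda,u')$ both lie in $\Omega$. Write $u/u'=e^{i\varphi}$ with $|\varphi|\le\pi$. For $m\le j\le2m$ we have $R_j\ne0$, so $|e^{ij\varphi}-1|\le2/k$. Hence $|e^{ij\varphi}-1|\le4/k\le1$ for $0\le j\le m$. Induction on $j$ now gives $|j\varphi|\le\pi/3$ for $j\le m$.

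So, for fixed $\lambda$, the set of $u$ with $(\lambda,u)\in\Omega$ occupies at most a fraction $1/(3m)$ of the circle. By Proposition \ref{p-log}, this set is empty unless $\lambda\in\Lambda_0$. Therefore
\[
\mu(\Omega)\le\frac1{3m\,[\Lambda:\Lambda_0]}.
\]
Comparing with \eqref{e-lower} yields $[\Lambda:\Lambda_0]\le Kq^{n+1}m^nV$. The bound in the theorem follows from \eqref{e-abelian} and \eqref{e-m}. The last assertion is Theorem \ref{t-alpha}.
\end{proof}

If $X$ is K-stable, then $\Aut(X)$ is finite \cite[Corollary 1.3]{BX19}, and so equals its group of components. This proves the upper bound in Theorem \ref{t-main}.

\begin{proof}[Proof of Corollary \ref{c-reduction}]
Let $X'\to B'$ be the extension. By \cite[Theorem 1.1(3)]{BX19}, an isomorphism over the punctured curve between $\Q$-Gorenstein families of Fano varieties with K-stable central fibers extends over the puncture. So the Galois group acts on $X'$. By the bound just proved, the kernel $H$ of its action on $X'_0$ has index at most $C(n)V^{1-n}$.

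Consider $X'/H\to B'/H$. Let $s$ be a uniformizer at $0\in B'$ that is an eigenvector for $H$. For $0<j<|H|$, the group $H$ acts on $s^j\mathcal O_{X'}/s^{j+1}\mathcal O_{X'}$ by a nontrivial character. Hence the central fiber of $X'/H$ is isomorphic to $X'_0$. The relative canonical divisor of $X'/H$ pulls back to $K_{X'/B'}$, so it is $\Q$-Cartier and relatively anti-ample. This is the required family.
\end{proof}

\section{Optimality of the exponent}\label{s-examples}

We use two known results.

\begin{thm}[\cite{Fuj21}]\label{t-arrangement}
Let $(\PP^n,\Delta)$ be a log Fano pair, where $\Delta\ne0$ is supported on hyperplanes. If $\big(\PP^n,\frac{n+1}{\deg\Delta}\Delta\big)$ is klt, then $(\PP^n,\Delta)$ is K-stable.
\end{thm}

\begin{thm}[\cite{LZ22,Zhu21}]\label{t-cover}
Let $\pi:(X,\Delta)\to(X',\Delta')$ be a finite Galois morphism of log Fano pairs with $K_X+\Delta=\pi^*(K_{X'}+\Delta')$. Then one pair is K-polystable if and only if the other is.
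\end{thm}

\begin{proof}[Proof of the lower bound in Theorem \ref{t-main}]
Let $n\ge2$, $h\ge3$ and $e=2h$. Consider the quasi-smooth, well-formed hypersurface
\[
\widetilde X=\{y^2+z^2=x_1^e+\dots+x_n^e\}\subset\PP(h,h,1,\dots,1).
\]
It is a $\Q$-Fano $n$-fold with $-K_{\widetilde X}=\mathcal O(n)$ and volume $4n^n/e$.

The monomials $y^2,z^2,x_1^e,\dots,x_n^e$ define a Galois cover from $\widetilde X$ to a hyperplane $\PP^n\subset\PP^{n+1}$. Its group is $\widetilde\Lambda=(\mu_2^2\times\mu_e^n)/\mu_e$, of order $4e^{n-1}$. The branch boundary is
\[
\Delta=\tfrac12(H_y+H_z)+\big(1-\tfrac1e\big)(H_1+\dots+H_n),
\]
where the $n+2$ hyperplanes are in general position. Since $\deg\Delta=n+1-\frac ne>(n+1)(1-\frac1e)$, Theorem \ref{t-arrangement} shows that $(\PP^n,\Delta)$ is K-stable.

Let $\iota\in\widetilde\Lambda$ change the signs of $z$ and $x_1$, and set $X=\widetilde X/\langle\iota\rangle$. An element of $\widetilde\Lambda$ fixes a divisor pointwise only if it has a representative which scales a single coordinate. The representatives of $\iota$ are $(\zeta^h,-\zeta^h,-\zeta,\zeta,\dots,\zeta)$ with $\zeta\in\mu_e$. Each of them has at least two entries different from $1$. So $\widetilde X\to X$ is \'etale in codimension one, and $X$ is a $\Q$-Fano variety of volume
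\[
V=2n^n/e.
\]
It is K-polystable, by Theorem \ref{t-cover} applied to $X\to(\PP^n,\Delta)$.

A vector field on $X$ lifts to an $\iota$-invariant vector field on $\widetilde X$. Vector fields on $\widetilde X$ are induced by derivations $\partial$ of degree zero of its homogeneous coordinate ring. These have the form
\[
\partial x=Mx,\qquad\partial(y,z)=N(y,z)+(g_1(x),g_2(x)),
\]
with $M,N$ linear and $\deg g_i=h$. After subtracting a multiple of the Euler derivation, $\partial$ annihilates the defining equation. Comparing terms of degree $1$, $2$ and $0$ in $(y,z)$ shows, in turn, that $g_1=g_2=0$, that $N$ is skew, and that $M=0$. So the vector fields on $\widetilde X$ are the multiples of $y\partial_z-z\partial_y$, on which $\iota$ acts by $-1$.

Thus $\Aut(X)$ is finite, and the K-polystable variety $X$ is K-stable. Finally, $\widetilde\Lambda/\langle\iota\rangle$ acts faithfully on $X$, so
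\[
|\Aut(X)|\ge2e^{n-1}=2\,(2n^n/V)^{n-1}.\qedhere
\]
\end{proof}

\begin{rem}\label{r-unstable}
The hypothesis on $\alpha$ cannot be dropped from Theorem \ref{t-general}. For $n\ge2$ and $e\ge5$, the $\Q$-Fano hypersurface
\[
\{uv=x_1^e+\dots+x_n^e\}\subset\PP(1,e-1,1,\dots,1)
\]
has volume $n^ne/(e-1)>n^n$. The same computation of derivations shows that the identity component of its automorphism group preserves $\{u=0\}$ and fixes the ratios $x_i/x_j$ there. Hence $\mu_e^n/\mu_e$ injects into the group of components, which therefore has order at least $e^{n-1}$.
\end{rem}

\end{document}
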